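\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Minimax optimality of distance covariance\\ for stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance covariance of two random functions vanishes only if they are independent. We prove a sharp quantitative form of this fact in which no dimension appears. If the joint law is at Wasserstein distance $\vep$ from the product of its marginals, then the distance covariance is at least a power of $\vep$ times $N^{-1-\eta}$. Here $N$ is the number of points needed to quantize the marginals to an accuracy of order $\vep$, and $\eta>0$ is arbitrary. It follows that, on every product of compact sets, the distance covariance test needs essentially no more than the square of the sample size of the best test. The exponent two cannot be lowered. For processes with H\"older continuous mean square increments, for Gaussian processes with polynomially decaying eigenvalues and for stable L\'evy motions, the test attains the minimax separation rate without any tuning. In the H\"older case, a number of discretization points of order $\log n$ is necessary and sufficient for this rate.
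\end{abstract}

\section{Introduction}

\subsection{Distance covariance for vectors and for stochastic processes}

Distance covariance goes back to \cite{feu} for real variables and to \cite{srb} for vectors. \cite{lyons} carried it over to metric spaces. We are concerned with processes $X,Y$ on $[0,1]$, regarded as random elements of $L^2=L^2[0,1]$ with norm $\|\cdot\|$. For $z=(x,y)$ we put $\|z\|^2=\|x\|^2+\|y\|^2$. Let
\[
\sigma=P_{X,Y}-P_X\otimes P_Y
\]
be the difference between the joint law and the product of the marginal laws. For $\beta\in(0,2)$ the distance covariance is
\[
T_\beta(X,Y)=\iint\|x-x'\|^\beta\,\|y-y'\|^\beta\,\sigma(dz)\,\sigma(dz'),
\]
provided that $\E[(1+\|X\|^\beta)(1+\|Y\|^\beta)]<\infty$. It is a mixture of the quantities
\begin{equation}\label{eq:g}
g(s,t)=\iint e^{-s\|x-x'\|^2-t\|y-y'\|^2}\,\sigma(dz)\,\sigma(dz'),\qquad s,t>0,
\end{equation}
which are nonnegative because Gaussian kernels are positive definite. Indeed, the marginals of $\sigma$ vanish, and $r^\beta=c_\beta\int_0^\infty(1-e^{-sr^2})s^{-1-\beta/2}ds$ for a constant $c_\beta>0$. Hence
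\begin{equation}\label{eq:mix}
T_\beta(X,Y)=c_\beta^2\int_0^\infty\!\!\int_0^\infty g(s,t)\,(st)^{-1-\beta/2}\,ds\,dt .
\end{equation}
When moments are missing, we take \eqref{eq:mix} as the definition and allow the value $\infty$. The sample version $T_{n,\beta}(X,Y)$ is the distance covariance of the empirical law of $n$ iid copies $(X_i,Y_i)$ of $(X,Y)$.

Paths are usually recorded on a partition $0=t_0<\dots<t_p=1$, whose mesh we denote by $\delta$. The statistic is then computed from the step functions $X^{(p)}(t)=X(t_i)$, $t\in(t_{i-1},t_i]$, and $Y^{(p)}$. This is the setting of \cite{dmmst}. They showed for all $\beta\in(0,2)$ that $T_\beta(X,Y)=0$ implies independence; see also \cite{lyons} and \cite{janson}. They also found the null limit of the discretized statistic and justified a bootstrap. For Brownian motions and $\beta=1$, their limit theorem asks for $p/n^2\to\infty$. Later work has treated serially dependent data \citep{bdk,diz}, inference for a positive distance correlation \citep{dk} and the approximation of the null law \citep{edel}.

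\subsection{How much dependence does distance covariance detect?}

These results show that every fixed alternative is detected eventually. They do not say whether a small distance covariance means that two processes are nearly independent, nor whether some other test would be much more powerful.

To make these questions precise, one needs a measure of dependence that does not refer to the statistic. We use
\begin{equation}\label{eq:W}
W(X,Y)=\sup\Big\{\Big|\int f\,d\sigma\Big|:\ 0\le f\le1,\ |f(z)-f(z')|\le\|z-z'\|\Big\}.
\end{equation}
This is the Wasserstein distance between $P_{X,Y}$ and $P_X\otimes P_Y$ for the cost $1\wedge\|z-z'\|$. It tells us how far the paths must be moved, on average, to make them independent. The distance metrizes weak convergence and needs neither moments nor densities. Transport measures of dependence of this kind are studied by \cite{mori} and \cite{mordant}.

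In $\R^d$, Wasserstein distances can be bounded by powers of kernel distances; see \cite{vayer}, \cite{modeste} and \cite{hertrich}. The exponents tend to zero as $d$ grows, so these bounds give nothing in $L^2$. Moreover, in high dimension distance covariance may respond only to componentwise linear dependence \citep{zhu}. Minimax optimal independence tests are known for alternatives with smooth densities \citep{albert,berrett,kim}, including an infinite-dimensional example in \cite{berrett}. These tests rely on a bandwidth or a truncated basis, which is either matched to the model or aggregated over. Dependent processes, however, are often singular with respect to independent ones. We know of no earlier lower bound for $T_\beta$ in terms of $W$ in infinite dimension, and of no optimality result for distance covariance in this sense.

\subsection{Objectives}

Our first aim is a lower bound for $T_\beta$ in terms of $W$ that holds for all laws (Theorem~\ref{thm:ineq}). For two Brownian motions with an arbitrary joint law it reads
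\[
T_\beta(X,Y)\ \ge\ \exp\{-C/W(X,Y)^2\},
\]
and this is sharp apart from the value of $C$.

Our second aim is to compare the distance covariance test with all other tests. For two Brownian motions it detects every joint law with $W\ge C(\log n)^{-1/2}$, and about $\log n$ points per path suffice. No test detects every joint law with $W\ge c(\log n)^{-1/2}$, even if it knows the marginals and sees the complete paths. The same statistic is rate optimal for every degree of roughness and for heavy-tailed processes. The Hilbert--Schmidt independence criterion with a fixed Gaussian kernel does not have this property.

The proof starts from an idea in Section~4 of \cite{dmmst}, who integrate each process against one independent Brownian motion. We use a number of such integrals that is proportional to the logarithm of a quantization number. This number is large enough to keep the quantization points apart, as in \cite{jl}. It is also small enough that passing from $L^2$-norms to $L^1$-norms in the image space costs only a small power of the quantization number. The scales are then summed in the manner of \cite{dudley} and \cite{weed}.

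Section~\ref{sec:cond} contains the definitions and conditions, and Section~\ref{sec:main} the results. The inequality is proved in Section~\ref{sec:ineq} and applied to the test in Section~\ref{sec:test}. Lower bounds for arbitrary tests follow in Section~\ref{sec:lower}, and the proofs are assembled in Section~\ref{sec:proofs}. Quantization bounds and two counterexamples are given in the appendices.

\section{Technical conditions}\label{sec:cond}

Throughout, $\beta\in(0,2)$ is fixed. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Quantization numbers and discretization errors}

For $\vep>0$ put
\[
N_X(\vep)=\min\big\{|S|:\ \emptyset\ne S\subset L^2,\ \E[1\wedge\dist(X,S)]\le\vep\big\},\qquad N(\vep)=N_X(\vep)\,N_Y(\vep).
\]
These numbers are finite for every law, by separability, and they do not increase with $\vep$. Let $(\tilde X,\tilde Y)$ be a second pair on the same probability space, and write $d_X=\E[1\wedge\|X-\tilde X\|]$ and $d_Y=\E[1\wedge\|Y-\tilde Y\|]$. The triangle inequality gives
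\begin{equation}\label{eq:stab}
|W(X,Y)-W(\tilde X,\tilde Y)|\le2(d_X+d_Y),\qquad N_{\tilde X}(\vep+d_X)\le N_X(\vep).
\end{equation}
The discretization error is
\[
D_p=\E[1\wedge\|X-X^{(p)}\|]+\E[1\wedge\|Y-Y^{(p)}\|].
\]
We include completely observed paths as the case $X^{(p)}=X$, $Y^{(p)}=Y$, $D_p=0$.

\subsection{Tests and separation}

The \emph{distance covariance test} computes $T_{n,\beta}(X^{(p)},Y^{(p)})$ for the data and for all permutations of the $Y$-sample. It rejects independence if at most $5\%$ of the permutations give a value at least as large as the observed one. By exchangeability, its level is at most $0.05$ for every $n$, every partition and every independent pair.

Let $\mathcal P$ be a family of joint laws. A possibly randomized test \emph{separates $\mathcal P$ at distance $\vep$} if its rejection probability is
\begin{itemize}
\item at most $0.05$ under each independent law in $\mathcal P$, and
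\item at least $0.95$ under each law in $\mathcal P$ with $W\ge\vep$.
\end{itemize}
The number $0.05$ is fixed only for definiteness.

\subsection{Conditions on the processes and examples}

The general results need no smoothness. Explicit rates are derived under one of the following conditions.
\begin{enumerate}
\item[(A)] \emph{Smooth increments.} For given $\gamma_X,\gamma_Y\in(0,2]$, the processes are measurable,
\[
\E[|X(t)|^{2(\beta\vee1)}]\le1,\qquad\E[|X(t)-X(s)|^2]\le|t-s|^{\gamma_X},\qquad s,t\in[0,1],
\]
and the same holds for $Y$ with $\gamma_Y$. We write $\mathcal A$ for the family of all such joint laws and put $\gamma=\gamma_X\wedge\gamma_Y$.
\item[(B)] \emph{Given marginals of index $H>0$.} We have $\E[\sup_t|X(t)|^\beta+\sup_t|Y(t)|^\beta]<\infty$, and each of the two processes is
\begin{itemize}
\item centered Gaussian, with covariance eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ such that $\lambda_j\asymp j^{-1-2H}$, or
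\item a symmetric $\alpha$-stable L\'evy motion with $\alpha=1/H\in(\beta,2)$.
\end{itemize}
We write $\mathcal B$ for the family of all joint laws with these two marginals.
\end{enumerate}
Condition (A) is a normalized form of condition (A1) in \cite{dmmst}, combined with a moment bound.

\begin{lemma}\label{lem:ent}
For $0<\vep\le1$ we have $\log N(\vep)\le C\vep^{-2/\gamma}$ uniformly over $\mathcal A$, and $\log N(\vep)\le C\vep^{-1/H}$ under {\rm(B)}.
\end{lemma}

These rates are known in quantization theory; see \cite{lp} and \cite{ad}. Appendix~\ref{app:ent} gives short proofs in the form needed here.

\begin{example}
Fractional Brownian motion with Hurst exponent $H$ has eigenvalues $\lambda_j\asymp j^{-1-2H}$ \citep{bronski}, so it satisfies (B). Here $D_p\le2\delta^H$.
\end{example}

\begin{example}
For a stable L\'evy motion, $\|X-X^{(p)}\|^2=\sum_i(t_i-t_{i-1})^{1+2H}\zeta_i$, where the $\zeta_i$ are iid and have all moments of order less than $\alpha/2$. Choose $r<\alpha$ with $r(1/2+H)>1$. Subadditivity gives $\E\|X-X^{(p)}\|^r\le C\delta^{r(1/2+H)-1}$. Hence $D_p\le C\delta^c$ for two such processes.
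\end{example}

\section{Main results}\label{sec:main}

Our first theorem makes no assumption on $X$ and $Y$. It holds in any separable Hilbert spaces, since these embed isometrically in $L^2$.

\begin{theorem}\label{thm:ineq}
For every $\eta>0$ there is $c=c(\beta,\eta)>0$ such that, whenever $W=W(X,Y)>0$,
\begin{equation}\label{eq:main}
T_\beta(X,Y)\ \ge\ c\,\frac{W^{2(\beta\vee1)+\eta}}{\big[N_X(cW)\,N_Y(cW)\big]^{1+\eta}} .
\end{equation}
\end{theorem}

\begin{remark}
The exponent $1$ in the denominator is sharp. Take any two $2\vep$-separated subsets of the unit ball with $m_1,m_2\ge2$ points, where $\vep\le1/2$. By Lemma~\ref{lem:block}, their product carries a law with $W\ge\vep$ and $T_\beta\le C/(m_1m_2)$.

If $X,Y$ take values in bounded sets of upper Minkowski dimensions $d_1,d_2$ and $\beta\ge1$, then \eqref{eq:main} gives
\[
T_\beta\ge c\,W^{d_1+d_2+2\beta+\eta}
\]
for every $\eta>0$, whatever the ambient dimension. Lemma~\ref{lem:block}, applied to grids in two cubes, shows that $d_1+d_2+2\beta$ cannot be lowered. Taking $Y$ to be a fair sign turns \eqref{eq:main} into a dimension-free comparison of the energy distance and the Wasserstein distance between two laws.
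\end{remark}

Next we bound the power of the test against an arbitrary alternative.

\begin{theorem}\label{thm:power}
For every $\eta>0$ there is $C=C(\beta,\eta)$ with the following property. Assume that
\begin{enumerate}
\item[\rm1.] $\E\|X^{(p)}\|^\beta\le M$ and $\E\|Y^{(p)}\|^\beta\le M$;
\item[\rm2.] $D_p\le\vep$ and $W(X,Y)\ge C\vep$ for some $\vep>0$.
\end{enumerate}
Then, for $n\ge2$, the distance covariance test fails to reject with probability at most
\[
C\,(1+M)\,\Big(\frac{N(\vep)^{1+\eta}}{n\,\vep^4}\Big)^{1/2}.
\]
\end{theorem}

Only marginal moments of order $\beta$ are required, and $T_\beta$ may be infinite. The next result compares the test with one designed for a given model. Both tests see complete paths.

\begin{theorem}\label{thm:univ}
For every $\eta>0$ there is $C=C(\beta,\eta)$ with the following property. Let $0<\vep\le1/2$, let $\mathcal K_1,\mathcal K_2$ be compact subsets of the unit ball with diameters at least $2\vep$, and let $\mathcal P$ consist of all laws on $\mathcal K_1\times\mathcal K_2$. Suppose that some test separates $\mathcal P$ at distance $\vep$ with $n$ observations. Then the distance covariance test separates $\mathcal P$ at distance $C\vep$ with any number
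\[
n'\ \ge\ C\,\vep^{-4}\,n^{2+\eta}
\]
of observations. The statement is false if $2+\eta$ is replaced by an exponent smaller than $2$.
\end{theorem}

Under (A) and (B) the quantization numbers grow exponentially. Squaring the sample size then changes the separation distance only by a constant factor, and we obtain exact rates.

\begin{theorem}\label{thm:A}
There are constants $c,C,n_0$, depending only on $\beta,\gamma_X,\gamma_Y$, such that the following statements hold for $n\ge n_0$ and every partition.
\begin{enumerate}
\item[\rm(1)] The distance covariance test separates $\mathcal A$ at distance $C\big((\log n)^{-\gamma/2}+\delta^{\gamma/2}\big)$.
\item[\rm(2)] No test based on complete paths separates $\mathcal A$ at distance $c(\log n)^{-\gamma/2}$.
\item[\rm(3)] No test based on the discretized paths separates $\mathcal A$ at distance $c\,p^{-\gamma/2}$.
\end{enumerate}
\end{theorem}

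Thus, for equidistant partitions, the minimax separation rate is
\[
(p\wedge\log n)^{-\gamma/2}.
\]
Distance covariance attains it for all $\gamma_X,\gamma_Y$ at once. The rate for complete paths is reached if and only if $p$ is at least of order $\log n$. The polynomial growth of $p$ required in \cite{dmmst} serves a different purpose: it makes the discretized and the complete statistic asymptotically equal.

Knowing the marginals does not improve the rate in the cases covered by (B).

\begin{theorem}\label{thm:B}
Assume {\rm(B)}. The following statements hold for small $\vep$ and large $n$, with constants depending only on $\beta$ and the marginals.
\begin{enumerate}
\item[\rm(1)] The infimum of $T_\beta$ over the laws in $\mathcal B$ with $W\ge\vep$ lies between $\exp(-C\vep^{-1/H})$ and $\exp(-c\vep^{-1/H})$.
\item[\rm(2)] If $D_p\le(\log n)^{-H}$, the distance covariance test separates $\mathcal B$ at distance $C(\log n)^{-H}$.
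\item[\rm(3)] No test based on complete paths separates $\mathcal B$ at distance $c(\log n)^{-H}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Logarithmic rates are familiar from estimating the law of a random function in Wasserstein distance; see \cite{lei}. What is new is that distance covariance attains them. Optimality is meant up to a constant factor in the distance, and we do not determine that factor. In finite dimension the square in Theorem~\ref{thm:univ} matters, and we do not claim minimax optimality there.
\end{remark}

Even on a logarithmic scale, a consistent statistic need not be rate optimal. The sample version of $g(s,s)$ in \eqref{eq:g} is the Hilbert--Schmidt independence criterion of \cite{gretton} with a Gaussian kernel.

\begin{proposition}\label{prop:hsic}
Assume {\rm(B)} with two Gaussian marginals. Fix $s>0$ and let $g_n$ be the sample version of $g(s,s)$, computed from complete paths. There are laws $P_n\in\mathcal B$ with
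\[
W\ \ge\ c\,\Big(\frac{\log\log n}{\log n}\Big)^H
\]
under which $n\,g_n$ has the same limit law as under independence.
\end{proposition}

\section{Small distance covariance and approximate independence}\label{sec:ineq}

We prove Theorem~\ref{thm:ineq} for a smaller quantity that has a bounded kernel. Put
\[
V=V(X,Y)=\int_0^\infty\!\!\int_0^\infty g(s,t)\,\omega(s)\,\omega(t)\,ds\,dt,\qquad\omega(s)=(1+s)^{-1-\beta/2}.
\]
Since $g\ge0$, formula \eqref{eq:mix} yields
\begin{equation}\label{eq:TV}
T_\beta(X,Y)\ge c_\beta^2\,V(X,Y).
\end{equation}

\begin{proposition}\label{prop:key}
For every $\eta>0$ there is $C=C(\beta,\eta)\ge1$ such that, for $0<\vep\le1/2$,
\[
W(X,Y)\le C\vep\,\Big\{1+\big(N(\vep)^{1+\eta}\,\vep^{-2(\beta\vee1)-\eta}\,V\big)^{1/2}\Big\}.
\]
\end{proposition}

For $\vep=W/(2C)$ the square root must be at least $1$. Hence \eqref{eq:main} holds with $V$ in place of $T_\beta$, and Theorem~\ref{thm:ineq} follows from \eqref{eq:TV}.

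It suffices to prove the proposition for $X,Y$ in $\R^d$, with $C$ independent of $d$. Indeed, project both processes on the first $d$ vectors of an orthonormal basis. This does not increase $N(\vep)$. As $d\to\infty$, the values of $W$ converge by \eqref{eq:stab}, and those of $V$ by bounded convergence.

Let $K\ge2$ be an integer and let $G_1,G_2$ be independent $K\times d$ matrices with iid $N(0,1/K)$ entries. Put
\[
Gz=(G_1x,G_2y)\in\R^{2K}.
\]
In terms of paths, $G_1x$ consists of the integrals $K^{-1/2}\int x\,dB_i$ against $K$ independent Brownian motions. Let $\xi$ be an $N(0,K^{-1}I_{2K})$ vector, independent of $G$, and note that $\E|\xi|\le\sqrt2$. Write $\phi_w$ for the density of $w\xi$ and define
\[
q_w(u)=\int\phi_w(u-Gz)\,\sigma(dz),\qquad u\in\R^{2K}.
\]
We also put $\bar\sigma=P_{X,Y}+P_X\otimes P_Y$. In the rest of this section, $\E$ and $\P$ refer to $G$ and $\xi$.

\begin{lemma}\label{lem:L2}
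For $0<w\le1$,
\[
\E\int q_w^2\,du\ \le\ 16\,K^4\,w^{-2\beta}\,\Big(\frac K{4\pi w^2}\Big)^K\,V .
\]
\end{lemma}

\begin{proof}
We have $\int q_w^2\,du=\iint\phi_{\sqrt2w}(G(z-z'))\,\sigma(dz)\sigma(dz')$. The expectation of the integrand is the density at $0$ of the Gaussian vector $G(z-z')+\sqrt2w\xi$. It equals
\[
\Big(\frac K{4\pi w^2}\Big)^K\,k(\|x-x'\|)\,k(\|y-y'\|),\qquad k(r)=\Big(1+\frac{r^2}{2w^2}\Big)^{-K/2}.
\]
The function $k$ is a gamma mixture of Gaussian kernels:
\[
k(r)=\int_0^\infty e^{-sr^2}h(s)\,ds,\qquad h(s)=\frac{2w^2\,v^{K/2-1}e^{-v}}{\Gamma(K/2)},\quad v=2w^2s .
\]
Therefore
\[
\E\int q_w^2\,du=\Big(\frac K{4\pi w^2}\Big)^K\int_0^\infty\!\!\int_0^\infty g(s,t)\,h(s)\,h(t)\,ds\,dt .
\]
For $a\ge0$ we have $v^ae^{-v}\le\int_v^\infty t^ae^{-t}dt\le\Gamma(a+1)$. This gives $h(s)\le2$ and
\[
s^{1+\beta/2}h(s)\le(2w^2)^{-\beta/2}\,\frac{\Gamma(K/2+\beta/2+1)}{\Gamma(K/2)}\le K^2w^{-\beta}.
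\]
Using the first bound for $s\le1$ and the second for $s>1$, we get $h\le4K^2w^{-\beta}\omega$. The claim follows because $g\ge0$.
\end{proof}

\begin{lemma}\label{lem:L1}
Let $S\subset\R^d\times\R^d$ have $N$ points and put $r(z)=\dist(z,S)$. For $w,\theta\in(0,1]$,
\[
\E\int|q_w|\,du\ \le\ \bar\sigma(r>w)+2e^{-K/\theta}+4K^2w^{-\beta}\big(N\,(4e/\theta)^K\,V\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the union of the balls of radius $4w/\sqrt\theta$ around the points $Ga$, $a\in S$. Its volume is at most
\[
N\,\frac{(16\pi w^2/\theta)^K}{K!}\le N\Big(\frac{16\pi e\,w^2}{\theta K}\Big)^K .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:L2}, $\E\int_U|q_w|\,du$ is bounded by the last term in the claim.

On the complement we use
\[
\E\int_{U^c}|q_w|\,du\le\int\P(Gz+w\xi\notin U)\,\bar\sigma(dz).
\]
Suppose that $r(z)\le w$, and choose $a\in S$ with $\|z-a\|\le w$. The coordinates of $G(z-a)+w\xi$ are independent centered Gaussian variables with variances at most $2w^2/K$. Since $\E\exp(\chi^2_{2K}/4)=2^K$,
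\[
\P(Gz+w\xi\notin U)\le\P(\chi^2_{2K}>8K/\theta)\le2^Ke^{-2K/\theta}\le e^{-K/\theta}.
\]
As $\bar\sigma$ has total mass $2$, this gives the first two terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $S$ be the product of two sets attaining $N_X(\vep)$ and $N_Y(\vep)$. It has $N=N(\vep)$ points, and $r=\dist(\cdot,S)$ satisfies
\begin{equation}\label{eq:r}
\int(1\wedge r)\,d\bar\sigma\le4\vep .
\end{equation}
Choose $\theta\in(0,1]$ with $\theta\log(4e/\theta)\le\eta/2$, and put
\[
K=2+\lfloor\theta\log(N/\vep)\rfloor,\qquad L=4e^{2/\theta}.
\]
Then $e^{-K/\theta}\le\vep/N$.

\emph{Step 1: the map $G$ keeps the points of $S$ apart.} Let $\Omega$ be the event that
\[
\|a-a'\|\le L\,|G(a-a')|\qquad\text{for all }a,a'\in S.
\]
For fixed $z\ne0$, the ratio $K|Gz|^2/\|z\|^2$ is distributed as a convex combination of two $\chi^2_K$ variables. The Chernoff bound gives $\P(\chi^2_K\le K/L^2)\le(\sqrt e/L)^K$. Summing over the fewer than $N^2/2$ pairs, we find
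\[
\P(\Omega^c)\le N^2e^{-2K/\theta}(\sqrt e/4)^K\le1/2 .
\]

\emph{Step 2: transfer of a test function.} Let $f$ be as in \eqref{eq:W}. On $\Omega$, the function
\[
F(u)=1\wedge\min_{a\in S}\big(f(a)+L|u-Ga|\big)
\]
takes values in $[0,1]$, is $L$-Lipschitz, and satisfies $F(Ga)=f(a)$ for $a\in S$. Let $a(z)$ be a nearest point to $z$ in $S$. Comparing $f(z)$ and $F(Gz)$ with $f(a(z))$, we obtain
\[
\Big|\int\big(f(z)-F(Gz)\big)\,\sigma(dz)\Big|\le R:=\int\Big[\big(1\wedge r(z)\big)+\big(1\wedge L|G(z-a(z))|\big)\Big]\,\bar\sigma(dz).
\]
Since $\E|Gz|\le\|z\|$, Jensen's inequality and \eqref{eq:r} give $\E R\le4(1+L)\vep\le8L\vep$.

\emph{Step 3: summation over scales.} Put $w_j=2^{-j}$ and choose $J$ with $\vep\le w_J<2\vep$. The Lipschitz property gives $|F-F*\phi_w|\le\sqrt2Lw$. Hence
\[
\Big|\int F(Gz)\,\sigma(dz)-\int Fq_{w_J}\,du\Big|\le2\sqrt2\,Lw_J\le6L\vep .
\]
For $1\le j\le J$ we have $q_{w_{j-1}}=q_{w_j}*\phi_{\sqrt3w_j}$, so
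\[
\Big|\int F\,(q_{w_j}-q_{w_{j-1}})\,du\Big|=\Big|\int(F-F*\phi_{\sqrt3w_j})\,q_{w_j}\,du\Big|\le3Lw_j\int|q_{w_j}|\,du .
\]
Finally, $|\int Fq_{w_0}\,du|\le\int|q_{w_0}|\,du$. None of these bounds depends on $f$. Thus, on $\Omega$,
\begin{equation}\label{eq:chain}
W(X,Y)\le R+6L\vep+3L\sum_{j=0}^Jw_j\int|q_{w_j}|\,du .
\end{equation}

\emph{Step 4: averaging over $G$.} The left side of \eqref{eq:chain} is not random, the right side is nonnegative, and $\P(\Omega)\ge1/2$. So $W$ is at most twice the expectation of the right side. We apply Lemma~\ref{lem:L1}. By \eqref{eq:r} and the bound $\sum_jw_j\mathbf 1(r>w_j)\le2(1\wedge r)$, the first of the three resulting sums satisfies
\[
\sum_{j=0}^Jw_j\,\bar\sigma(r>w_j)\le8\vep .
\]
For the other two we have
\[
\sum_{j=0}^J2w_je^{-K/\theta}\le4\vep,\qquad\sum_{j=0}^Jw_j^{1-\beta}\le(J+1)\,\vep^{1-(\beta\vee1)} .
\]
Altogether,
\[
W(X,Y)\le100L\vep+24L\,K^2(J+1)\,\vep^{1-(\beta\vee1)}\big(N(4e/\theta)^KV\big)^{1/2}.
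\]
By the choice of $\theta$ we have $(4e/\theta)^K\le C(N/\vep)^{\eta/2}$. Both $K$ and $J+1$ are at most $C\log(N/\vep)$, so $K^4(J+1)^2\le C(N/\vep)^{\eta/2}$ as well. This proves the proposition.
\end{proof}

\section{The permutation test for the sample distance covariance}\label{sec:test}

For random elements $U,D$ of Hilbert spaces, let $\cov(U,D)=\E[U\otimes D]-\E U\otimes\E D$, with the Hilbert--Schmidt norm. Write $\cov_n$ for its version under the empirical law of $n$ iid copies. If $\|U\|\le b$, then
\begin{equation}\label{eq:cov}
\E\|\cov_n(U,D)-\cov(U,D)\|\le3b\,\big(\E\|D\|^2/n\big)^{1/2}.
\end{equation}
To see this, write the difference as
\[
\big(\overline{U\otimes D}-\E[U\otimes D]\big)-\bar U\otimes(\bar D-\E D)-(\bar U-\E U)\otimes\E D,
\]
where bars denote sample means, and bound the second moment of each term.

Let $\cov_n^\pi$ be the sample covariance after a permutation $\pi$ of the second sample, and let $\E_\pi$ denote the average over all permutations. The variance formula for a linear permutation statistic, applied to each pair of coordinates, gives
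\begin{equation}\label{eq:perm}
\E_\pi\|\cov_n^\pi(U,D)\|^2=\frac1{n-1}\Big(\frac1n\sum_{i=1}^n\|U_i-\bar U\|^2\Big)\Big(\frac1n\sum_{i=1}^n\|D_i-\bar D\|^2\Big).
\end{equation}

By Schoenberg's theorem there is a map $\psi$ into a Hilbert space with $\psi(0)=0$ and $\|\psi(x)-\psi(x')\|^2=\|x-x'\|^\beta$. As in \cite{lyons}, expanding the squares gives
\begin{equation}\label{eq:psi}
T_\beta(X,Y)=4\,\|\cov(\psi(X),\psi(Y))\|^2
\end{equation}
under the moment condition of Section~1.1, and in particular for empirical laws. Similarly, let $\varphi$ be a feature map of the kernel $\int_0^\infty e^{-s\|x-x'\|^2}\omega(s)\,ds$. Then $\|\varphi\|^2=2/\beta$ and $V=\|\cov(\varphi(X),\varphi(Y))\|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We may assume that $2(\beta\vee1)+\eta\le4$. In this proof $V$, its sample version $V_n$, and $T_{n,\beta}$ refer to the discretized pair.

By \eqref{eq:stab}, this pair has $W\ge(C-2)\vep$, and the product of its quantization numbers at accuracy $2\vep$ is at most $N(\vep)$. If $C$ is large, then \eqref{eq:main} for $V$ gives
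\begin{equation}\label{eq:Vlow}
V\ge c\,\vep^4\,N(\vep)^{-1-\eta}.
\end{equation}

We control the critical value by a moment of the permutation law, as is done in \cite{kim}. Put $m_X=n^{-1}\sum_i\|X_i^{(p)}\|^\beta$ and define $m_Y$ likewise. By \eqref{eq:perm} and \eqref{eq:psi}, the permuted statistics have mean at most $4m_Xm_Y/(n-1)$. They are nonnegative, so by Markov's inequality the test rejects whenever $T_{n,\beta}>80m_Xm_Y/(n-1)$. Also, $T_{n,\beta}\ge c_\beta^2V_n$ by \eqref{eq:TV}. If the test does not reject, it follows that
\[
\sqrt V\le\big|\sqrt{V_n}-\sqrt V\big|+C\sqrt{m_Xm_Y/n}.
\]
By \eqref{eq:cov} and the Cauchy--Schwarz inequality, the right side has expectation at most $C(1+M)/\sqrt n$. Markov's inequality and \eqref{eq:Vlow} complete the proof.
\end{proof}

\section{Lower bounds for arbitrary tests}\label{sec:lower}

Suppose that an average of the sample laws under alternatives with $W\ge\vep$ is within total variation distance $1/2$ of the sample law under an independent pair. Then no test separates these laws at distance $\vep$. We construct such averages by hiding the dependence until two observations collide. This device is standard in distribution testing; see \cite{paninski} and, for transport distances, \cite{doba}.

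\begin{lemma}\label{lem:block}
Let $0<\vep\le1/2$, and let $S_1,S_2$ be $2\vep$-separated sets with $m_1,m_2\ge2$ points.
\begin{enumerate}
\item[\rm(1)] If $9n^2\le m_1m_2$, no test separates the laws on $S_1\times S_2$ at distance $\vep$ with $n$ observations.
\item[\rm(2)] Suppose that each $S_i$, with at most one point left out, is split into pairs of diameter at most $h$. Then some law on $S_1\times S_2$ has $W\ge\vep$ and $T_\beta\le3h^{2\beta}/(m_1m_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split both sets into pairs. Products of two pairs form $B\ge m_1m_2/9$ blocks $\{x,x'\}\times\{y,y'\}$. Let $Q$ be uniform on their union; this is a product law. A vector $e\in\{-1,1\}^B$ selects one diagonal in each block, and we let $P_e$ be uniform on the selected points. Then $P_e$ has the same marginals as $Q$. The function $2\vep\wedge\dist(\cdot,\operatorname{supp}P_e)$ shows that $W\ge\vep$ under $P_e$.

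Choose $e$ uniformly at random. The blocks of the observations are iid uniform under both $P_e$ and $Q$. Given that these blocks are distinct, the positions within them are iid uniform in both models. The total variation distance is therefore at most $n^2/(2B)\le1/2$, which proves (1).

For (2), note that
\[
P_e-Q=\frac1{4B}\sum_be_b\,(\delta_{x_b}-\delta_{x_b'})\otimes(\delta_{y_b}-\delta_{y_b'}).
\]
The average of $T_\beta$ over $e$ is thus $(2B)^{-2}\sum_b\|x_b-x_b'\|^\beta\|y_b-y_b'\|^\beta\le h^{2\beta}/(4B)$.
\end{proof}

The second construction keeps prescribed marginals $\mu,\nu$. Let $K\ge20$ and $b>0$. Assume that, for each of the two laws, there are $K$ orthonormal vectors whose coordinates are independent, symmetric and continuously distributed, and each lie in $[-b,b]$ with probability at most $1/100$. Write $\sgn x,\sgn y\in\{-1,1\}^K$ for the signs of these coordinates. For a permutation $\pi$ of $\{-1,1\}^K$, let $P_\pi$ be the law $Q=\mu\otimes\nu$ conditioned on
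\[
A_\pi=\{\sgn y=\pi(\sgn x)\}.
\]
Its marginals are $\mu$ and $\nu$.

\begin{lemma}\label{lem:sign}
Every $P_\pi$ has $W\ge\vep_0:=\frac12\big(1\wedge b\sqrt{K/20}\big)$. Moreover:
\begin{enumerate}
\item[\rm(1)] If $2n^2\le2^K$, no test separates the laws with marginals $\mu,\nu$ at distance $\vep_0$ with $n$ observations.
\item[\rm(2)] Some $P_\pi$ has $T_\beta\le4\,\E\|X\|^\beta\,\E\|Y\|^\beta/(2^K-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $Q$ the $2K$ signs are iid uniform. By Hoeffding's inequality, they are within Hamming distance $K/10$ of one of the $2^K$ patterns allowed by $A_\pi$ with probability at most
\begin{equation}\label{eq:hoef}
2^K\,\P\big(\mathrm{Bin}(2K,1/2)\le K/10\big)\le2^Ke^{-0.81K}\le0.1 .
\end{equation}
By Markov's inequality, more than $K/20$ of the $2K$ coordinates lie in $[-b,b]$ with probability at most $0.4$. Outside these two events, any point of $A_\pi$ has the opposite sign in at least $K/20$ coordinates of modulus larger than $b$. So $\dist(z,A_\pi)\ge b\sqrt{K/20}$ with $Q$-probability at least $1/2$. The function $1\wedge\dist(\cdot,A_\pi)$ gives the bound on $W$.

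Now let $\pi$ be uniform. Given all signs, the sample has the same conditional law under $P_\pi$ as under $Q$. The vectors $\sgn X_i$ are iid uniform in both models. If they are distinct, the vectors $\sgn Y_i$ are a uniform sample without replacement in the mixture, and with replacement under $Q$. The total variation distance is at most $n^22^{-K}$, which proves (1).

For (2) we may assume that the moments are finite. Under $P_\pi$, $\cov(\psi(X),\psi(Y))$ is the permuted sample covariance of the two lists
\[
\E[\psi(X)\mid\sgn X=e],\qquad\E[\psi(Y)\mid\sgn Y=e],\qquad e\in\{-1,1\}^K.
\]
Apply \eqref{eq:perm} with $2^K$ in place of $n$, and then \eqref{eq:psi}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:univ}--\ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Choose maximal $2\vep$-separated sets $S_i\subset\mathcal K_i$ with $m_i\ge2$ points. Lemma~\ref{lem:block} gives $m_1m_2<9n^2$. By maximality, every law in $\mathcal P$ has $N(2\vep)\le m_1m_2$. Now apply Theorem~\ref{thm:power} with $M=1$, and with $2\vep$ and $\eta/2$ in place of $\vep$ and $\eta$. The last assertion is proved in Appendix~\ref{app:two}.
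\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) By Jensen's inequality, Theorem~\ref{thm:power} applies with $M=1$, and $D_p\le2\delta^{\gamma/2}$. Take $\eta=1$ and
\[
\vep=C_1(\log n)^{-\gamma/2}+2\delta^{\gamma/2}.
\]
For large $C_1$, Lemma~\ref{lem:ent} gives $N(\vep)^2\le\sqrt n$. If $W\ge C\vep$, the test fails to reject with probability at most $Cn^{-1/4}(\log n)^\gamma$, which tends to zero.

(2) Assume without loss of generality that $\gamma=\gamma_X$. For a nonempty closed set $F\subset[0,1]$ put $x_F(t)=\dist(t,F)^{\gamma/2}$. Then $0\le x_F\le1$ and $|x_F(t)-x_F(s)|^2\le|t-s|^\gamma$. A gap of length $\ell$ between points of $F$ contributes at least $(\ell/2)(\ell/4)^\gamma$ to $\|x_F\|^2$.

Divide $[0,1]$ into $K\ge8$ equal intervals. By the Varshamov--Gilbert bound, there are at least $2^{K/8}$ collections of these intervals, any two of which differ in at least $K/8$ members. For each collection let $F$ be the complement of the interiors of its members. The resulting functions $x_F$ form a set $S_1$ with mutual distances at least $\frac14(4K)^{-\gamma/2}$. Let $S_2$ consist of the constants $0$ and $1$. All laws on $S_1\times S_2$ belong to $\mathcal A$. Apply Lemma~\ref{lem:block} with $K=\lceil8\log_2(9n^2)\rceil$.

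(3) Let $F=\{t_0,\dots,t_p\}$. By convexity, $\|x_F\|^2\ge\frac12(4p)^{-\gamma}$. Let $\zeta$ be uniform on $\{0,1\}$. The pair $(\zeta x_F,\zeta)$ belongs to $\mathcal A$ and has $W\ge\|x_F\|/2$. On the partition it coincides with the independent pair $(0,\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lower bound in (1) follows from Theorem~\ref{thm:ineq} and Lemma~\ref{lem:ent}. Part (2) follows as in the previous proof, with $\vep=C_1(\log n)^{-H}$ and $\|X^{(p)}\|\le\sup_t|X(t)|$.

For the other assertions we check that Lemma~\ref{lem:sign} applies with $b=cK^{-1/2-H}$. For a Gaussian process take the eigenfunctions with indices $K+1,\dots,2K$. For a stable L\'evy motion divide $[0,1]$ into $K$ equal intervals. On each take the function equal to $\sqrt K$ on the first half, $-\sqrt K$ on the second half, and $0$ elsewhere. The corresponding coordinates depend on increments over disjoint intervals. Hence they are iid symmetric stable, with scale proportional to $K^{-1/2-H}$.

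In both cases $\vep_0\ge cK^{-H}$. Part (3) follows with $K=\lceil\log_2(2n^2)\rceil$, and the upper bound in (1) with $K=\lfloor c\vep^{-1/H}\rfloor$.
\end{proof}

\appendix

\section{Bounds for the quantization numbers}\label{app:ent}

We prove Lemma~\ref{lem:ent}. It suffices to treat $X$. Under (A) put $H=\gamma_X/2$. For each $J\ge1$ we construct a set $S$ with
\begin{equation}\label{eq:goal}
\log|S|\le C2^J,\qquad\E[1\wedge\dist(X,S)]\le C2^{-JH}.
\end{equation}

\emph{The finite variance case.} We can write $X=\sum_{j\ge0}Z_j$, where $Z_j$ lies in a fixed subspace of dimension $2^j$ and $\E\|Z_j\|^2\le v_j^2$ with $v_j=C2^{-jH}$. Under (A), take differences of successive dyadic discretizations. For a Gaussian process, take dyadic blocks of the eigenfunction expansion.

For $j\le J$ put $\rho_j=2^{-(J-j)(1+H)}$. The ball of radius $v_j/\rho_j$ in the $j$th subspace has a $\rho_jv_j$-net $S_j$ that contains $0$ and has at most $(3/\rho_j^2)^{2^j}$ points. Then
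\[
\E\dist(Z_j,S_j)\le\rho_jv_j+\E\big[\|Z_j\|\,\mathbf 1(\|Z_j\|>v_j/\rho_j)\big]\le2\rho_jv_j=C2^{j-J}2^{-JH}.
\]
Also $\sum_{j>J}v_j\le C2^{-JH}$ and $\sum_{j\le J}2^j\log(3/\rho_j^2)\le C2^J$. So $S=S_0+\dots+S_J$ satisfies \eqref{eq:goal}.

\emph{The stable case.} Let $\xi_{jk}$ be the Haar coefficients of $X$, with the constant function counted as level $j=-1$. Within a level they are iid symmetric stable, with scale of order $2^{-j(1/2+H)}$. Put $\tau=2^{-J(1/2+H)}$ and $i=j-J$. Then
\begin{equation}\label{eq:tail}
\P(|\xi_{jk}|\ge t\tau)\le C\,2^{-i(1+\alpha/2)}\,t^{-\alpha},\qquad t>0 .
\end{equation}
Round $\xi_{jk}/\tau$ towards zero to an integer $m_{jk}$, and let $\tilde X$ have coefficients $\tau m_{jk}$. By \eqref{eq:tail},
\[
\E\|X-\tilde X\|^2\le\sum_{j,k}\E[\xi_{jk}^2\wedge\tau^2]\le C\tau^22^J\sum_i2^{-|i|\alpha/2}\le C2^{-2JH}.
\]

Give an integer array $m$ the weight $\ell(m)=\sum_{j,k}\ell_{jk}$, where $\ell_{jk}=2\log|m_{jk}|+i_+\log4$ if $m_{jk}\ne0$, and $\ell_{jk}=0$ otherwise. We have
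\[
\sum_me^{-\ell(m)}=\prod_{j,k}\Big(1+\frac{\pi^2}3\,4^{-i_+}\Big)\le\exp(C2^J).
\]
So at most $\exp((A+C)2^J)$ arrays have weight at most $A2^J$. Let $S$ be the corresponding set of functions.

For the random array, \eqref{eq:tail} gives
\[
\sum_k\E[\ell_{jk}^q]\le C_q\,2^J(1+|i|)^q\,2^{-|i|\alpha/2},\qquad q\ge1 .
\]
Hence $\E\ell\le C2^J$. Rosenthal's inequality within each level and Minkowski's inequality across levels yield $(\E|\ell-\E\ell|^q)^{1/q}\le C_q2^{J/2}$ for $q\ge2$. With $q=2+2H$ and $A$ large we obtain $\P(\tilde X\notin S)\le C2^{-JH}$. This proves \eqref{eq:goal}. \qed

\section{Two counterexamples}

\subsection{The exponent two in Theorem~\ref{thm:univ}}\label{app:two}

Let $m\to\infty$ through even integers, and put $\tau=1/\log m$ and $\vep=\tau^2$. With orthonormal $u_0,\dots,u_m$, let
\[
\mathcal K_1=\mathcal K_2=\{(\pm u_0+\tau u_i)/2:\ 1\le i\le m\}.
\]
On a product of two sets with $2m$ points, $Cm/\vep^2$ observations suffice to distinguish product laws from laws at total variation distance at least $\vep$ from all product laws \citep{adk}. The quantity $W$ is at most three times this distance. So some test separates $\mathcal P$ at distance $\vep$ with $n=m^{1+o(1)}$ observations. It remains to show that the distance covariance test fails whenever $n'\to\infty$ and $n'=o(m^2)$.

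Let $(I,J)$ be uniform on the pairs in $\{1,\dots,m\}^2$ of equal parity. Let $\zeta,\zeta'$ be fair signs, independent of each other and of $(I,J)$. Put
\[
X^\circ=\zeta u_0/2,\qquad Y^\circ=\zeta'u_0/2,\qquad X=X^\circ+\tau u_I/2,\qquad Y=Y^\circ+\tau u_J/2 .
\]
The joint law is at total variation distance $1/2$ from the product of its marginals, and distinct points are at least $\tau/\sqrt2$ apart. Thus $W\ge\tau/3$, which eventually exceeds $C\vep$. After averaging over the signs, $\|x-x'\|^\beta$ takes the form $a-b\,\mathbf 1(i=i')$ with $|b|\le4$. Hence $T_\beta(X,Y)=b^2/m^2$.

The difference between $\cov_{n'}(\psi(X),\psi(Y))$ and $\cov_{n'}(\psi(X^\circ),\psi(Y^\circ))$ equals
\[
\cov_{n'}\big(\psi(X)-\psi(X^\circ),\psi(Y)\big)+\cov_{n'}\big(\psi(X^\circ),\psi(Y)-\psi(Y^\circ)\big).
\]
Both increments of $\psi$ have norm at most $\tau^{\beta/2}$, and the population version of the sum has norm at most $2/m$. By \eqref{eq:cov}, the difference is $o_\P(1/\sqrt{n'})$. By \eqref{eq:perm}, the same holds after a uniform random permutation.

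So $\sqrt{n'T_{n',\beta}}$ and its permuted version differ by $o_\P(1)$ from the statistics computed from $(X^\circ,Y^\circ)$. The latter are a fixed multiple of $\sqrt{n'}$ times the absolute sample covariance of two independent sequences of signs. By the binomial and hypergeometric central limit theorems, their sampling law and their permutation law have the same half-normal limit. The rejection probability therefore tends to $0.05$. \qed

\subsection{Proof of Proposition~\ref{prop:hsic}}

Put $K=\lceil20\log n/\log\log n\rceil$ and $k=\lfloor K/10\rfloor$. We use the laws $P_\pi$ from the proof of Theorem~\ref{thm:B}, all of which have $W\ge cK^{-H}$.

Identify sign vectors with elements of $\mathbb F_2^K$, and let $\pi$ be a uniformly chosen invertible linear map. A fixed nonzero word of length $2K$ is orthogonal to the graph of $\pi$ with probability at most $1/(2^K-1)$. By \eqref{eq:hoef}, at most $0.1\cdot2^K$ words have weight at most $k$. So we can fix $\pi$ for which no nonzero word of this kind is orthogonal to the graph. Under $P_n=P_\pi$, any $k$ of the $2K$ signs are then independent and uniform.

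Let $v\in\R^{2K}$ collect the selected coordinates, and let $\sigma_v$ be the image of $\sigma$ under $v$. The remaining coordinates are independent of $v$, with the same law under $P_n$ and $Q$. Hence
\[
g(s,s)\le\iint e^{-s|v|^2}\,e^{-s|v'|^2}\,e^{2s\langle v,v'\rangle}\,\sigma_v(dv)\,\sigma_v(dv').
\]
Expand the last exponential. The moduli of the coordinates are independent of the signs and have the same law under $P_n$ and $Q$. So the terms of degree less than $k$ integrate to zero. The remainder of the integrand is at most $(2s|v||v'|)^k/k!$ in modulus. For large $n$ we have $\E|v|^{2k}\le(\lambda(2K+2k))^k\le1$, where $\lambda\le CK^{-1-2H}$ is the largest variance of a coordinate of $v$. Thus
\[
g(s,s)\le4(2s)^k/k!=n^{-2+o(1)}.
\]

Obtain $Y'$ from $Y$ by redrawing its $K$ signs independently. Then $(X,Y')$ has law $Q$, and $\E\|Y-Y'\|^2\to0$. Let $\chi$ be a feature map of the kernel $e^{-s\|x-x'\|^2}$, and put $D=\chi(Y)-\chi(Y')$. We have
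\[
\|\chi\|=1,\qquad\|D\|^2\le2s\|Y-Y'\|^2,\qquad\|\cov(\chi(X),D)\|^2=g(s,s).
\]
If $g_n'$ is computed from the pairs $(X_i,Y_i')$, then \eqref{eq:cov} gives
\[
\E\big|\sqrt{ng_n}-\sqrt{ng_n'}\big|\le\sqrt{n\,g(s,s)}+3\big(\E\|D\|^2\big)^{1/2}\to0 .
\]
By the central limit theorem in Hilbert space, $ng_n'$ converges in law, and so $ng_n$ has the same limit. \qed

\end{document}
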